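\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\setlist[enumerate]{nosep,label=\rm(\roman*),leftmargin=*}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{re}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\nr}{\mathrm{N}}
\DeclareMathOperator{\gen}{gen}
\DeclareMathOperator{\cl}{Cl}
\numberwithin{equation}{section}

\begin{document}
\title[Class numbers of norm Euclidean lattices]
{Class numbers of norm Euclidean quadratic lattices via reflections}
\author{Claude}
\date{Autonomous unpublished manuscript}
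\subjclass[2020]{Primary 11E12, 11E41; Secondary 11R29}
\keywords{norm Euclidean lattices, class number one, Davenport--Cassels descent}

\begin{abstract}
Let $L$ be a norm Euclidean lattice of rank $n\ge1$ on an anisotropic
quadratic space $V$ over a number field $F$. Z.~He showed that $L$ is
maximal and has class number one, that the class number of $F$ is one for
$n\ge3$ and at most two otherwise, and that $F$ has the same class number
as the orthogonal sum of $L$ and a hyperbolic plane. We give a short proof
of this theorem, including its equality cases, without spinor genera,
strong approximation or ideles. The main step extends the
Aubry--Davenport--Cassels descent from vectors to lattices: every integral
lattice on $V$ is carried into $L$ by a product of reflections.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

Let $F$ be a number field and $\OO$ its ring of integers. Following Clark
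\cite{clark}, an anisotropic quadratic form $Q$ in $n$ variables over $\OO$
is norm Euclidean if each coset of $\OO^{n}$ in $F^{n}$ contains a vector
$z$ with $|\nr_{F/\mathbb{Q}}(Q(z))|<1$. Clark conjectured that such forms
have class number one \cite[Conjecture 28]{clark}. Clark and Jagy settled
the case of positive definite forms over $\mathbb{Z}$
\cite[Theorem 6.1]{clark-jagy}. Recently Z.~He proved the conjecture for
lattices over all number fields, and also determined the class number of
the ground field \cite[Theorem 1.2]{he}.

Both proofs pass from a lattice $L$ to $L\perp\HH$, where $\HH$ is the
hyperbolic lattice. One shows that the lattices in the genus of $L$ become
isometric after adding $\HH$, and that $\HH$ can be cancelled. In
\cite[\S\S2--4]{he}, cancellation is proved with Eichler transformations.
The other step needs strong approximation, an idelic count of spinor
genera, and a separate computation with idele norms for binary lattices.

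In this paper, we obtain class number one by a descent inside the space of
$L$, so that neither step is needed. The classical argument of Aubry,
Davenport and Cassels moves a single vector with integral $Q$-value into
$L$ by reflections that lower its denominator; see
\cite[Chapter IV, Appendix]{serre}, \cite[Theorem 8]{clark} and
\cite{dacar}. We observe that if the vector belongs to an integral lattice
$K$, then the same reflection lowers the index $[K:K\cap L]$. Hence all of
$K$ can be moved into $L$ (Theorem \ref{thm:embedding}), and class number
one follows at once. Related statements, on moving rational point sets with
integer distances into $\mathbb{Z}^{2}$ and $\mathbb{Z}^{3}$, were proved
by Fricke \cite{fricke} with Gaussian integers and by Marshall and Perlis
\cite{marshall-perlis} with quaternions.

We now fix notation. For $\alpha\in F$, put
$|\alpha|=|\nr_{F/\mathbb{Q}}(\alpha)|$. All ideals are assumed to be
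nonzero. The absolute norm of a fractional ideal $\fa$ is written
$\nr(\fa)$, so that $\nr(\alpha\fa)=|\alpha|\nr(\fa)$ for $\alpha\ne0$, and
its class in the ideal class group $\cl(F)$ is written $[\fa]$. Let $h(F)$
be the class number and $H_{F}$ the Hilbert class field of $F$.

On a quadratic space $(V,Q)$ over $F$ we use the bilinear form
\[
  b(x,y)=Q(x+y)-Q(x)-Q(y),
\]
and $\det V$ is the determinant of $b/2$ modulo squares. A \emph{lattice on}
$V$ is a finitely generated $\OO$-submodule spanning $V$; it need not be
free. A lattice $L$ is \emph{integral} if $Q(L)\subseteq\OO$, in which case
$b(L,L)\subseteq\OO$. It is \emph{maximal} if it is maximal under inclusion
among the integral lattices on $V$. A subscript $\fp$ denotes completion at
a prime ideal $\fp$. The genus $\gen(L)$ consists of the lattices $K$ on
$V$ with $K_{\fp}\cong L_{\fp}$ for all $\fp$, and $h(L)$ is the number of
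isometry classes in it. Maximality is a local property
\cite[\S82K]{omeara}, so the genus of a maximal lattice consists of maximal
lattices.

Let $Fe+Ff$ be the hyperbolic plane, with $Q(\alpha e+\beta f)=\alpha\beta$.
For a fractional ideal $\fa$, put $\HH(\fa)=\fa e+\fa^{-1}f$, and write
$\HH=\HH(\OO)$.

\begin{defn}\label{defn:euclidean}
A \emph{norm Euclidean lattice} is an integral lattice $L$ on an
anisotropic space $V$ such that each $x\in V$ satisfies $|Q(x-y)|<1$ for
some $y\in L$.
\end{defn}

\begin{thm}[{He \cite[Theorem 1.2]{he}}]\label{thm:main}
Let $L$ be a norm Euclidean lattice on a space $V$ of dimension $n\ge1$
over $F$. Then $L$ is maximal, $h(L)=1$ and $h(L\perp\HH)=h(F)$. The class
number of $F$ is given as follows.
\begin{enumerate}
\item For $n\ge3$, we have $h(F)=1$.
\item For $n=2$, we have $h(F)\le2$, and $h(F)=2$ exactly when $H_{F}$ is
the field $E=F(\sqrt{-\det V})$.
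\item For $n=1$, we have $h(F)\le2$, and $h(F)=2$ exactly when $L$ is not
free.
\end{enumerate}
\end{thm}

\begin{re}\label{re:sources}
(i) Beyond basic facts on ideals and lattices, our proof uses Witt
cancellation and the Chevalley--Warning theorem. Class field theory enters
only in the proof of Theorem \ref{thm:main}(ii), whose statement involves
$H_{F}$.

(ii) Our treatment of $h(F)$ shortens earlier arguments. Lemmas
\ref{lem:inversion} and \ref{lem:principal} are the ideal-theoretic part of
the descent for isotropic vectors in \cite[Lemma 2.4]{he}, which follows
\cite[\S6.3]{clark-jagy}, rewritten inside $V$. The second assertion of
Lemma \ref{lem:primes}, its use in rank two, and parts (i) and (iii) of
Lemma \ref{lem:genus} come from
\cite[Lemmas 2.5, 4.2, 4.5 and Corollary 3.2]{he}. The induction in rank one
is Lenstra's argument for Euclidean ideal classes \cite{lenstra}.

(iii) The finiteness results and the bounds on rank and degree in
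\cite[Theorems 1.5 and 1.7]{he} are applications of Theorem \ref{thm:main}.
Their deduction in \cite[\S5]{he} uses nothing else from
\cite[\S\S2--4]{he}, and we leave it unchanged.
\end{re}

In Section \ref{sec:denominators}, we attach a denominator ideal to each
vector and show that it is principal. Section \ref{sec:reflections}
contains the descent for lattices, which gives $h(L)=1$. In Section
\ref{sec:class-numbers}, we list the classes in the genus of $L\perp\HH$
and finish the proof of Theorem \ref{thm:main}.

\section{Denominator ideals and norm descent}\label{sec:denominators}

From now on, $L$ is a norm Euclidean lattice on a space $V$ of dimension
$n\ge1$. The \emph{denominator ideal} of $x\in V$ is
\[
  \fd(x)=\{\alpha\in\OO : \alpha x\in L\ \text{and}\ \alpha Q(x)\in\OO\}.
\]
It is a nonzero ideal of $\OO$, and it equals $\OO$ exactly when $x\in L$.

\begin{lem}\label{lem:inversion}
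Let $x\in V\setminus L$ and $y\in L$, and put
\begin{equation}\label{eq:zqu}
  z=x-y,\qquad q=Q(z)\ne0,\qquad u=z/q.
\end{equation}
Then $\fd(u)=q\,\fd(x)$.
\end{lem}

\begin{proof}
For $\alpha\in\OO$, we have $\alpha z\in L$ if and only if $\alpha x\in L$,
and in that case
\[
  \alpha Q(z)-\alpha Q(x)=\alpha Q(y)-b(\alpha x,y)\in\OO.
\]
Hence $\fd(z)=\fd(x)$. Now let $\alpha\in F$. Since $Q(u)=1/q$, each of the
conditions $\alpha\in\fd(z)$ and $q\alpha\in\fd(u)$ says that
$\alpha\in\OO$, $\alpha z\in L$ and $q\alpha\in\OO$.
\end{proof}

\begin{lem}\label{lem:principal}
The ideal $\fd(x)$ is principal for every $x\in V$.
\end{lem}

\begin{proof}
We use induction on $\nr(\fd(x))$. If $x\in L$, then $\fd(x)=\OO$.
Otherwise choose $y\in L$ so that $|q|<1$ in \eqref{eq:zqu}. Then
$\fd(u)=q\,\fd(x)$ has smaller norm than $\fd(x)$ and lies in the same
ideal class.
\end{proof}

For a prime ideal $\fp$, the form $Q$ induces a quadratic form on the
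$n$-dimensional vector space $L/\fp L$ over $\OO/\fp$. We call $L/\fp L$
\emph{isotropic} if this form, which may be degenerate, has a nontrivial
zero.

\begin{lem}\label{lem:primes}
For every prime ideal $\fp$, the ideal $\fp^{2}$ is principal. If
$L/\fp L$ is isotropic, then $\fp$ itself is principal.
\end{lem}

\begin{proof}
Take $v\in L\setminus\fp L$ and $\lambda\in\fp^{-1}\setminus\OO$. Since
$\fp^{-1}=\OO+\lambda\OO$ and $\fp^{-1}v\not\subseteq L$, we have
$\lambda v\notin L$. Thus $\fp^{2}\subseteq\fd(\lambda v)\ne\OO$, and the
principal ideal $\fd(\lambda v)$ is either $\fp$ or $\fp^{2}$. If $L/\fp L$
is isotropic, we may choose $v$ with $Q(v)\in\fp$. Then
$\fp\lambda v\subseteq L$ and $\fp\lambda^{2}Q(v)\subseteq\OO$, so
$\fd(\lambda v)=\fp$.
\end{proof}

\section{Reflections and descent of lattices}\label{sec:reflections}

\begin{thm}\label{thm:embedding}
For every integral lattice $K$ on $V$, there is a product $\sigma$ of
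reflections of $V$ such that $\sigma K\subseteq L$.
\end{thm}

\begin{proof}
Put $J=K\cap L$, which has finite index in $K$. By induction on this index,
it suffices to show that if $K\not\subseteq L$, then some reflection $\tau$
satisfies $[\tau K:\tau K\cap L]<[K:J]$.

Take $x\in K\setminus L$, and choose $y\in L$ so that $|q|<1$ in
\eqref{eq:zqu}. Put
\[
  K_{1}=J+\OO x\qquad\text{and}\qquad L_{1}=L+\OO u.
\]
As $x\in K$ and $Q(x)\in\OO$, the annihilator of the cyclic module
$K_{1}/J$ is exactly $\fd(x)$. The cyclic module $L_{1}/L$ is killed by
$\fd(u)$. Hence Lemma \ref{lem:inversion} gives
\begin{equation}\label{eq:index}
  [L_{1}:L]\le\nr(\fd(u))<\nr(\fd(x))=[K_{1}:J].
\end{equation}

Let $\tau$ be the reflection along $z$, that is, $\tau(w)=w-b(w,z)u$. We
claim that $\tau K_{1}\subseteq L_{1}$. If $w\in J$, then
$b(w,z)=b(w,x)-b(w,y)\in\OO$, because $w,x\in K$ and $w,y\in L$. So
$\tau(w)\in L_{1}$. From $y=x-z$ we get $b(x,z)=Q(x)+q-Q(y)$, and therefore
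\[
  \tau(x)=y+\bigl(Q(y)-Q(x)\bigr)u\in L_{1}.
\]
This proves the claim. Thus $\tau K_{1}/(\tau K_{1}\cap L)$ embeds in
$L_{1}/L$, and \eqref{eq:index} yields
\begin{align*}
  [\tau K:\tau K\cap L]
  &\le[\tau K:\tau K_{1}]\,[\tau K_{1}:\tau K_{1}\cap L]\\
  &\le[K:K_{1}]\,[L_{1}:L]
  <[K:K_{1}]\,[K_{1}:J]=[K:J].\qedhere
\end{align*}
\end{proof}

\begin{cor}\label{cor:one-class}
The lattice $L$ is maximal, and every maximal lattice on $V$ is isometric
to $L$. In particular, $h(L)=1$.
\end{cor}

\begin{proof}
Let $x$ lie in an integral lattice containing $L$, and choose $y\in L$ with
$|Q(x-y)|<1$. As $Q(x-y)\in\OO$, it must vanish, so $x=y\in L$. Thus $L$ is
maximal. If $K$ is maximal, then so is $\sigma K$, and the inclusion in
Theorem \ref{thm:embedding} is an equality. This applies to every
$K\in\gen(L)$.
\end{proof}

\begin{re}
Sections \ref{sec:denominators} and \ref{sec:reflections} remain valid, with
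the same proofs, over any Dedekind domain $\OO$ of characteristic different
from $2$ with finite residue fields, if one puts $|\alpha|=\nr(\alpha\OO)$
and $|0|=0$. In particular, Corollary \ref{cor:one-class} holds for this
norm over the rings of $S$-integers of all global fields of characteristic
different from $2$.
\end{re}

\section{Class numbers of \texorpdfstring{$F$ and $L\perp\HH$}{F and L+H}}
\label{sec:class-numbers}

Put $M=L\perp\HH$ and $M(\fa)=L\perp\HH(\fa)$. To describe $\gen(M)$, we
combine Corollary \ref{cor:one-class} with the classical splitting of a
maximal lattice along an isotropic line (cf.\ \cite[\S82]{omeara}), whose
proof we include.

\begin{lem}\label{lem:genus}
The lattices $M(\fa)$ have the following properties.
\begin{enumerate}
\item Each $M(\fa)$ lies in $\gen(M)$, and its isometry class depends only
on $[\fa]$.
\item Every lattice in $\gen(M)$ is isometric to some $M(\fa)$.
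\item If $M(\fa)\cong M$, then $\fa$ is principal.
\end{enumerate}
\end{lem}

\begin{proof}
(i) For $\gamma\in F^{\times}$, the isometry $e\mapsto\gamma e$,
$f\mapsto\gamma^{-1}f$ carries $\HH(\fa)$ onto $\HH(\gamma\fa)$. The same
holds over each $F_{\fp}$, where all fractional ideals are principal.

(ii) Suppose that $w=v+\alpha e+\beta f$, with $v\in V$, lies in an integral
lattice $M'\supseteq M$. Then $\alpha=b(w,f)$ and $\beta=b(w,e)$ are in
$\OO$, so $v\in M'\cap V=L$ by the maximality of $L$. Hence $M$ is maximal,
and so is any given $P\in\gen(M)$.

Define $\fa$ by $b(e,P)=\fa^{-1}$. The lattice $P+\fa e$ is integral, so
$\fa e\subseteq P$. Choose $g\in\fa P$ with $b(e,g)=1$, and put
$f'=g-Q(g)e$. Then $Q(f')=0$ and $b(e,f')=1$. Also $f'\in\fa P$, because
$Q(g)\in\fa^{2}$. Thus $\HH'=\fa e+\fa^{-1}f'$ is a sublattice of $P$
isometric to $\HH(\fa)$. The orthogonal projection of any $w\in P$ to
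$Fe+Ff'$ is $b(w,f')e+b(w,e)f'$, which lies in $\HH'$. Therefore
$P=K\perp\HH'$ for some lattice $K$. Since $P$ is maximal, so is $K$, and
the space of $K$ is isometric to $V$ by Witt cancellation. Corollary
\ref{cor:one-class} gives $K\cong L$, whence $P\cong M(\fa)$.

(iii) Extend an isometry $M(\fa)\to M$ linearly, and let
$w=v+\alpha e+\beta f$ be the image of $e$. Then
\[
  Q(v)+\alpha\beta=0\qquad\text{and}\qquad
  \fa=\{\lambda\in F:\lambda w\in M\}.
\]
If $\beta=0$, then $v=0$ by anisotropy, and $\fa=\alpha^{-1}\OO$. Otherwise
$w=\beta(x-Q(x)e+f)$ with $x=v/\beta$. Then $\fa=\beta^{-1}\fd(x)$, which is
principal by Lemma \ref{lem:principal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Corollary \ref{cor:one-class} shows that $L$ is maximal and $h(L)=1$. We
next determine $h(F)$.

(i) By the Chevalley--Warning theorem, a quadratic form in at least three
variables over a finite field has a nontrivial zero
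\cite[Chapter I, \S2]{serre}. So every prime ideal is principal by Lemma
\ref{lem:primes}.

(ii) A binary space is isotropic exactly when the negative of its
determinant is a square. Hence $[E:F]=2$, and $V_{\fp}$ is isotropic for
every prime $\fp$ that splits in $E$. For such $\fp$, a suitable multiple of
an isotropic vector lies in $L_{\fp}\setminus\fp L_{\fp}$. So
$L/\fp L=L_{\fp}/\fp L_{\fp}$ is isotropic, and $\fp$ is principal by Lemma
\ref{lem:primes}.

We now use two standard facts. First, $H_{F}/F$ is Galois of degree $h(F)$,
and principal primes split completely in it
\cite[Theorem 5.23 and Corollary 5.25]{cox}. Second, if $E_{1}$ and $E_{2}$
are finite Galois extensions of $F$, and every prime that splits completely
in $E_{1}$ does so in $E_{2}$, then $E_{2}\subseteq E_{1}$
\cite[Theorem 8.19]{cox}. They give $H_{F}\subseteq E$. Thus
$h(F)=[H_{F}:F]\le2$, with equality exactly when $H_{F}=E$.

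(iii) Write $L=\fa v$. We show by induction on $\nr(\fb)$ that the class of
every integral ideal $\fb$ is a power of $[\fa]$. We may assume
$\fb\ne\OO$, and choose $\xi\in\fb^{-1}\fa\setminus\fa$. After subtracting
an element of $\fa$ from $\xi$, we have
\[
  |\xi|^{2}\,|Q(v)|<1\le\nr(\fa)^{2}\,|Q(v)|,
\]
where the second inequality holds because $\fa^{2}Q(v)\subseteq\OO$. Hence
$0<|\xi|<\nr(\fa)$. The integral ideal $\fc=\xi\fa^{-1}\fb$ therefore has
smaller norm than $\fb$, and $[\fb]=[\fa][\fc]$. This completes the
induction, so $[\fa]$ generates $\cl(F)$. Moreover, $[\fa]^{2}=1$ by Lemma
\ref{lem:primes}. Thus $h(F)\le2$, with equality exactly when $\fa$ is not
principal, that is, when $L$ is not free.

Finally, by Lemma \ref{lem:genus}, the assignment $[\fa]\mapsto M(\fa)$ maps
$\cl(F)$ onto the set of isometry classes in $\gen(M)$, and only the trivial
ideal class is sent to the class of $M$. Since $h(F)\le2$ in all cases, this
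map is a bijection. Hence $h(L\perp\HH)=h(F)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{clark}
P.~L. Clark, \textit{Euclidean quadratic forms and ADC forms: I},
Acta Arith. \textbf{154} (2012), 137--159.

\bibitem{clark-jagy}
P.~L. Clark and W.~C. Jagy,
\textit{Euclidean quadratic forms and ADC forms II: integral forms},
Acta Arith. \textbf{164} (2014), 265--308.

\bibitem{cox}
D.~A. Cox, \textit{Primes of the Form $x^{2}+ny^{2}$}, 2nd ed.,
John Wiley \& Sons, Hoboken, NJ, 2013.

\bibitem{dacar}
F. Dacar, \textit{Euclidean quadratic forms are ADC forms: a short proof},
(2013), arXiv:1310.2093.

\bibitem{fricke}
J. Fricke, \textit{On Heron simplices and integer embedding},
(2001), arXiv:math/0112239.

\bibitem{he}
Z. He, \textit{Class numbers and finiteness of norm Euclidean quadratic
lattices over algebraic number fields}, (2026), arXiv:2610.37377.

\bibitem{lenstra}
H.~W. Lenstra, Jr., \textit{Euclidean ideal classes},
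Ast\'erisque \textbf{61} (1979), 121--131.

\bibitem{marshall-perlis}
S.~H. Marshall and A.~R. Perlis,
\textit{Heronian tetrahedra are lattice tetrahedra},
Amer. Math. Monthly \textbf{120} (2013), 140--149.

\bibitem{omeara}
O.~T. O'Meara, \textit{Introduction to Quadratic Forms},
Classics in Mathematics, Springer, Berlin, 2000.

\bibitem{serre}
J.-P. Serre, \textit{A Course in Arithmetic},
Grad. Texts in Math. 7, Springer, New York, 1973.

\end{thebibliography}
\end{document}
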